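\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[K\"ahler-Einstein metrics near a log terminal singularity]{A short construction of positively curved K\"ahler-Einstein metrics near an isolated log terminal singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guedj and Trusiani proved a Moser-Trudinger inequality near an isolated log terminal singularity, and constructed K\"ahler-Einstein metrics of positive curvature for all subcritical exponents. We give a short proof of both statements. Jensen's inequality yields the Moser-Trudinger inequality and a continuous solution. One application of the maximum principle, with a complete metric as reference, then bounds the Laplacian of this solution. It replaces the gradient estimate and the boundary Hessian estimate of the original proof.
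\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an isolated log terminal singularity $(X,p)$ of dimension $n$, a smooth strongly pseudoconvex neighborhood $\Omega$ of $p$, and $\phi\in\mathcal C^\infty(\partial\Omega)$. Let $\mu$ be an adapted probability measure on $\Omega$ (Section \ref{sec:adapted}). For $\gamma>0$, potentials of metrics with $\Ric(\omega)=\gamma\omega$ on $\Omega\setminus\{p\}$ are obtained by solving
\begin{equation}\label{MA}\tag{$MA_\gamma$}
(dd^c\f)^n=\frac{e^{-\gamma\f}\mu}{\int_\Omega e^{-\gamma\f}d\mu},\qquad \f_{|\partial\Omega}=\phi .
\end{equation}

Let $\T$ be the set of plurisubharmonic (psh) functions on $\Omega$ that are continuous on $\overline\Omega$, equal $\phi$ on $\partial\Omega$ and have finite Monge-Amp\`ere mass. Let $\T_1\subset\T$ consist of those of mass at most $1$. Given a smooth psh extension $\phi_0$ of $\phi$, the energy and the Ding functional of $\f\in\T$ are
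\begin{gather*}
E(\f)=\frac1{n+1}\sum_{j=0}^n\int_\Omega(\f-\phi_0)(dd^c\f)^j\wedge(dd^c\phi_0)^{n-j},\\
F_\gamma(\f)=E(\f)+\frac1\gamma\log\int_\Omega e^{-\gamma\f}d\mu .
\end{gather*}
The Moser-Trudinger inequality with exponent $\gamma$ says that $F_\gamma$ is bounded above:
\begin{equation}\label{MT}\tag{$MT_\gamma$}
\Big(\int_\Omega e^{-\gamma\f}d\mu\Big)^{1/\gamma}\le C_\gamma\, e^{-E(\f)}\qquad\text{for all }\f\in\T .
\end{equation}
We write $\gamma_{crit}$ for the supremum of the exponents for which it holds, and set
$$
\alpha:=\sup\Big\{a>0\ :\ \sup_{v\in\T_1}\int_\Omega e^{-av}d\mu<+\infty\Big\}.
$$

The main result of Guedj and Trusiani \cite{GT23} has two parts, their Theorems A and C: the inequality \eqref{MT}, and the solvability of \eqref{MA} for $\gamma<\gamma_{crit}$. We reprove both, and keep their labels.

\begin{thmA}
The inequality \eqref{MT} holds for $0<\gamma<\frac{n+1}n\alpha$ and fails for $\gamma>\frac{n+1}n\alpha$. Thus $\gamma_{crit}=\frac{n+1}{n}\alpha$.
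\end{thmA}

The invariant $\alpha(X,\mu)$ of \cite{GT23} is defined with a class $\mathcal F_1(\Omega)\supset\T_1$ in place of $\T_1$. Hence $\alpha(X,\mu)\le\alpha$, and the first assertion contains \cite[Theorem A]{GT23}. The case of a smooth point is due to \cite{BB22,GKY13}. Comparing $\alpha(X,\mu)$ with algebraic invariants, as in \cite[Theorem B]{GT23}, is a separate question that we neither use nor revisit. Darvas and Zhang \cite{DZ26} have settled it by showing that $\alpha(X,\mu)^n$ is the normalized volume of $(X,p)$. Together with the upper bound of \cite{GT23}, their result also determines $\gamma_{crit}$.

\smallskip

Most of the work in the existence proof of \cite{GT23} goes into regularity. We reduce it to the following statement, in which the right-hand side is fixed.

\begin{thmB}
Let $\psi$ be a bounded continuous psh function on $\Omega$, and let $u\in\T$ satisfy $(dd^cu)^n=e^{-\psi}\mu$. Then the Laplacian of $u$ is locally bounded in $\Omega\setminus\{p\}$.
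\end{thmB}

The idea is to measure $dd^cu$ against a complete metric $\beta$, equal to $-dd^c\log(-\rho)$ near $\partial\Omega$, where $\rho$ is a defining function. The curvature of $\beta$ is asymptotically that of complex hyperbolic space, and this is just what the Aubin-Yau computation needs in order to apply to $(-\rho)^{-1}\tr_\beta(dd^cu)$. On $\partial\Omega$ this quantity sees only the complex tangential directions, where a simple barrier controls it.

\begin{thmC}
If $0<\gamma<\gamma_{crit}$, then $F_\gamma$ attains its maximum on $\T$. Every maximizer solves \eqref{MA}, and is smooth and strictly psh in $\Omega\setminus\{p\}$.
\end{thmC}

For Theorem A we keep the mechanism of \cite{GT23}, which goes back to Berman \cite{Ber13} and to \cite{BBEGZ19}, but we apply Jensen's inequality to one explicit measure. All potentials are then continuous, so neither Cegrell's classes on singular spaces nor the duality for entropy is needed. The resulting inequality (Proposition \ref{prop:key}) also produces the maximizer, with no coercivity lemma and no use of Skoda's theorem. It contains the monotonicity of $F_\gamma$ along the Ricci iteration \cite{Rub08,GKY13}.

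For regularity, \cite{GT23} follows \cite{GKY13}. It starts from Fu's theorem \cite{Fu23}, then carries a weighted gradient estimate, the boundary Hessian estimates of \cite{CKNS85} and a Laplacian estimate along the Ricci iteration. Proposition \ref{prop:lap} replaces all of this. Besides classical pluripotential and elliptic theory, we quote two existence theorems, Theorems \ref{thm:GGZ} and \ref{thm:GL}. Both are used in \cite{GT23} too, and we take no estimate from either.

Several ingredients of Theorem B are known. The curvature of $\beta$ was computed by Cheng and Yau \cite{CY80}. The treatment of $\psi$ is P\u aun's \cite{Pau08}, used for K\"ahler-Einstein potentials in \cite{BBEGZ19}, and the barrier at $p$ is Tsuji's \cite{Tsu88}. Interior second order estimates that bypass the boundary Hessian go back to Bedford and Taylor in the ball \cite{BT76}; see also Krylov's method, as presented in \cite{DS25}. We have not seen the complete metric used for this purpose. Related regularity theorems were recently proved on compact Hermitian manifolds \cite{BLZ26}, in the ball \cite{DWWZ26}, and in strongly pseudoconvex domains of $\mathbb C^n$ \cite{HZ26}.

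\section{Preliminaries}

\subsection{The comparison principle}

The domain $\Omega=\{\rho<0\}$ is connected and relatively compact in a Stein representative $X\subset\mathbb C^N$ whose only possible singular point is $p$. The function $\rho$ is smooth and strictly psh near $\overline\Omega$, with $d\rho\ne0$ on $\partial\Omega$. We set $dd^c=\frac i{2\pi}\partial\bar\partial$. Integrals are over $\Omega$ unless stated otherwise, and $C,c$ denote positive constants that may change from line to line.

We use Bedford-Taylor theory on complex spaces \cite{Bed82,Dem85}. Let $u,v\in\mathcal C^0(\overline\Omega)$ be psh and equal on $\partial\Omega$, and let $S$ be a product of $n-k$ currents $dd^cw_i$, with $w_i$ continuous and psh. The comparison principle gives, for $0\le j\le k$,
\begin{equation}\label{eq:CP}
\int_{\{u<v\}}(dd^cu)^j\wedge(dd^cv)^{k-j}\wedge S\le\int_{\{u<v\}}(dd^cu)^k\wedge S .
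\end{equation}
We also need its pointwise form, the \emph{domination principle}: if $u,v$ are continuous and psh on an open set $V\subset\Omega$, if $(dd^cv)^n\ge(dd^cu)^n$, and if $\limsup(v-u)\le0$ at $\partial V$, then $v\le u$ in $V$.

\subsection{Adapted measures}\label{sec:adapted}

If $\sigma$ trivializes $mK_X$ near $\overline\Omega$, the adapted measure $\mu$ is the positive multiple of $|\sigma\wedge\bar\sigma|^{1/m}$ of mass one. An extra smooth positive factor would not affect Theorems A, B and C.

Fix a projective log resolution $\pi$ of $X$, obtained by blowing up centers over $p$. Set $Y=\pi^{-1}(\Omega)$ and $D=\pi^{-1}(p)=\bigcup D_i$, with $D_i=(s_i=0)$. We identify $Y\setminus D$ with $\Omega\setminus\{p\}$ and omit $\pi^*$. Since $p$ is log terminal,
\begin{equation}\label{eq:mu}
\mu=\prod_i|s_i|^{2a_i}\,dV_Y\qquad\text{with all }a_i>-1,
\end{equation}
where $dV_Y$ is a smooth positive volume form on $\overline Y$. Let $dV_X$ be the euclidean volume form of $X$.

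\begin{thm}[{\cite[Theorem A]{GGZ23}}]\label{thm:GGZ}
If $0\le f\in L^s(\Omega,dV_X)$ with $s>1$, there is a unique psh function $u\in\mathcal C^0(\overline\Omega)$ with $(dd^cu)^n=f\,dV_X$ and with prescribed continuous boundary values.
\end{thm}

\begin{lem}\label{lem:stab}
Let $q>1$. For $0\le h\in L^q(\mu)$ there is a unique $u_h\in\T$ with $(dd^cu_h)^n=h\mu$. If $h_j\to h$ in $L^q(\mu)$ and $h_j\ge0$, then $u_{h_j}\to u_h$ uniformly.
\end{lem}

\begin{proof}
Write $\mu=f\,dV_X$. As $f$ is bounded by a multiple of a negative power of $\prod|s_i|$, \eqref{eq:mu} gives $\int f^\e d\mu<+\infty$ for small $\e>0$. By H\"older's inequality, $\int(hf)^sdV_X=\int h^sf^{s-1}d\mu$ is finite for $s>1$ close to $1$. So Theorem \ref{thm:GGZ} applies.

It suffices to prove convergence along a subsequence, so we may assume that $\hat h=\sum_j2^{jn}|h_j-h|$ belongs to $L^q(\mu)$. Solve $(dd^cW)^n=\hat h\mu$ with zero boundary values. The domination principle gives $u_{h_j}+2^{-j}W\le u_h$ and $u_h+2^{-j}W\le u_{h_j}$.
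\end{proof}

\subsection{Monge-Amp\`ere energy}

The first property below is the usual concavity of $E$. We include the proof because the boundary values are not zero.

\begin{lem}\label{lem:E}
For $u,v\in\T$,
\begin{equation}\label{eq:concave}
E(u)\le E(v)+\int(u-v)(dd^cv)^n .
\end{equation}
Moreover there is a constant $C$ such that, for all $v\in\T_1$,
\begin{equation}\label{eq:top}
\Big|(n+1)E(v)-\int v\,(dd^cv)^n\Big|\le C .
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega=\{u<v\}\cup\{v+\rho<u\}$, \eqref{eq:CP} yields
$$
\int(dd^cu)^j\wedge(dd^cv)^{k-j}\wedge S\le\int(dd^cu)^k\wedge S+\int(dd^c(v+\rho))^k\wedge S .
$$
Taking $k=n$ and $v=\phi_0+\rho$, we get
\begin{equation}\label{eq:mixed}
\int(dd^cu)^j\wedge(dd^c\rho)^{n-j}\le\int(dd^cu)^n+C .
\end{equation}
Taking next $S=(dd^c\rho)^{n-k}$, and using $dd^c\phi_0\le C\,dd^c\rho$, we see that all mixed Monge-Amp\`ere masses of $u,v,\rho,\phi_0$ are finite.

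We may therefore integrate by parts with differences $w$ of these elements of $\T$. Indeed, $w$ is the uniform limit of the compactly supported functions $w_\e=(w-\e)_+-(-w-\e)_+$. For $w=u-v$ we have $(w-\e)_+=\max(u-\e,v)-v$, so by Stokes' theorem the measures $dd^cw_\e\wedge S$ have uniformly bounded total variation. Since $w$ vanishes on $\partial\Omega$, the formulas for $w_\e$ pass to the limit. With $w=u-v$ and $v_t=v+tw$ we obtain, as usual,
$$
\frac d{dt}E(v_t)=\int w\,(dd^cv_t)^n,\qquad \frac{d^2}{dt^2}E(v_t)=n\int w\,dd^cw\wedge(dd^cv_t)^{n-1}\le0 .
$$
This proves \eqref{eq:concave}.

Now let $v\in\T_1$, $j<n$ and $S=(dd^cv)^j\wedge(dd^c\rho)^{n-j-1}$. As $v\le\sup\phi$, we have $|v-\phi_0|\le\phi_0-v+C$. Moreover
$$
\int(\phi_0-v)\,dd^c\rho\wedge S=\int(-\rho)\,dd^c(v-\phi_0)\wedge S\le\sup|\rho|\int dd^cv\wedge S .
$$
By \eqref{eq:mixed}, the terms of index $j<n$ in $E(v)$ are thus uniformly bounded. So is $\int\phi_0(dd^cv)^n$, and \eqref{eq:top} follows.
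\end{proof}

\section{The Moser-Trudinger inequality}

In this section we prove Theorem A. Fix $\gamma>0$. For $\f\in\T$, Lemma \ref{lem:stab} provides $T\f\in\T_1$ such that
$$
(dd^cT\f)^n=\frac{e^{-\gamma\f}\mu}{\int e^{-\gamma\f}d\mu}.
$$
The solutions of \eqref{MA} in $\T$ are the fixed points of $T$.

\subsection{An application of Jensen's inequality}

\begin{prop}\label{prop:key}
Let $\f\in\T$.
\begin{itemize}
\item[(i)] $F_\gamma(\f)\le F_\gamma(T\f)$, with equality only if $T\f=\f$.
\item[(ii)] If $\gamma<\frac{n+1}n\alpha$, then $F_\gamma(\f)\le\delta E(T\f)+C$, with $\delta,C>0$ independent of $\f$.
\end{itemize}
\end{prop}

\begin{proof}
Set $v=T\f$ and $\nu=(dd^cv)^n$. For any $a>0$, Jensen's inequality for the probability measure $\nu$ gives
$$
\log\int e^{-av}d\mu-\log\int e^{-\gamma\f}d\mu=\log\int e^{\gamma\f-av}d\nu\ge\int(\gamma\f-av)\,d\nu .
$$
By \eqref{eq:concave}, $E(\f)\le E(v)+\int(\f-v)d\nu$. Combining the two, we get
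\begin{equation}\label{eq:key}
F_\gamma(\f)\le E(v)+\Big(\frac a\gamma-1\Big)\int v\,(dd^cv)^n+\frac1\gamma\log\int e^{-av}d\mu .
\end{equation}

For $a=\gamma$ this is (i). Equality forces $\f-v$ to be constant $\nu$-almost everywhere. As $\f-v$ is continuous and vanishes on $\partial\Omega$, it is then zero.

For (ii), choose $\frac n{n+1}\gamma<a<\alpha$. The last term of \eqref{eq:key} is bounded above because $v\in\T_1$. By \eqref{eq:top}, the first two add up to $\delta E(v)+O(1)$, with $\delta=(n+1)a/\gamma-n>0$.
\end{proof}

\subsection{Proof of Theorem A}

By \eqref{eq:top}, $E$ is bounded above on $\T_1$. Hence Proposition \ref{prop:key}(ii) gives \eqref{MT} for $\gamma<\frac{n+1}n\alpha$.

Conversely, assume \eqref{MT}. Let $v\in\T_1$ and $t>\sup|\phi|$. The function $v_t=\max(v,-t)$ equals $v$ near $\partial\Omega$, so it lies in $\T_1$. By \eqref{eq:top}, $-E(v_t)\le\frac t{n+1}+C$. Therefore
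$$
e^{\gamma t}\mu(v\le-t)\le\int e^{-\gamma v_t}d\mu\le Ce^{\gamma t/(n+1)} .
$$
Integrating in $t$, we bound $\int e^{-av}d\mu$ uniformly on $\T_1$ for every $a<\frac n{n+1}\gamma$. Thus $\gamma\le\frac{n+1}n\alpha$. \qed

\smallskip

The converse used \eqref{MT} on $\T_1$ only. So $\gamma_{crit}$ is unchanged if one tests only functions of mass at most one.

\section{The Laplacian estimate}

The goal of this section is Theorem B. We identify $dd^cf$ with the matrix $(f_{i\bar j})$, and write $\Delta_\omega f=\tr_\omega dd^cf$ and $\Ric(\omega)=-dd^c\log\det\omega$.

\subsection{Two reference metrics}

Choose positive integers $b_i$ such that $-\sum b_iD_i$ is $\pi$-ample. Take hermitian metrics on the $\mathcal O(D_i)$ that realize this positivity near $D$ and satisfy $|s_i|=1$ near $\partial Y$. After multiplying $\rho$ by a large constant, the function
$$
\eta:=\rho+\sum b_i\log|s_i|^2
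$$
is psh on $Y$, and $dd^c\eta$ coincides off $D$ with a K\"ahler form $\omega_0$ on $\overline Y$. Note that $\eta=\rho$ near $\partial Y$, and that $e^\eta$ is smooth on $\overline Y$ and vanishes on $D$.

Write $\mu=e^G\omega_0^n$. By \eqref{eq:mu}, $G-\sum a_i\log|s_i|^2$ is smooth on $\overline Y$. Multiplying $\rho$ and the $b_i$ by the same large integer, we can arrange that
\begin{equation}\label{eq:G}
\eta-G\ \text{ is strictly psh on }Y\setminus D\text{ and tends to }-\infty\text{ along }D .
\end{equation}

Set $r=-\rho$ and $\Phi=-\log r$, so that $dd^c\Phi=r^{-1}dd^c\rho+d\Phi\wedge d^c\Phi$. Our second metric is
$$
\beta:=dd^c\Phi+(\max r)^{-1}(\omega_0-dd^c\rho).
$$
It is K\"ahler on $Y$ and equals $dd^c\Phi$ outside a compact set. Near $\partial Y$, choose an $\omega_0$-unitary frame whose first $n-1$ vectors span $\ker\partial\rho$. In this frame
\begin{equation}\label{eq:diag}
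\beta=\mathrm{diag}\Big(\frac1r,\dots,\frac1r,\frac{r+|\partial\rho|^2}{r^2}\Big),
\end{equation}
the norm being taken with respect to $\omega_0$. Since $d\rho\neq0$ on $\partial Y$, it follows that on all of $Y$
\begin{equation}\label{eq:beta}
\omega_0\le Cr\beta,\qquad\beta^n\ge c\,r^{-n-1}\omega_0^n,\qquad dd^c\Phi\ge(1-Cr)\beta .
\end{equation}

\begin{lem}[cf.\ \cite{CY80}]\label{lem:curv}
In every $\beta$-unitary frame, the curvature of $\beta$ satisfies
$$
R_{i\bar ik\bar k}\ge-1-\delta_{ik}-Cr .
$$
\end{lem}

\begin{proof}
On a compact subset of $Y$ it suffices to take $C$ large. Near $\partial Y$ we have $\beta_{i\bar j}=\Phi_{i\bar j}$ and
$R_{i\bar jk\bar l}=-\Phi_{ik\bar j\bar l}+\beta^{a\bar b}\Phi_{ik\bar b}\Phi_{a\bar j\bar l}$.
Differentiating $\Phi_{ik}=\rho_{ik}/r+\Phi_i\Phi_k$ gives
$$
\Phi_{ik\bar j}=\frac{\rho_{ik\bar j}+\rho_{ik}\Phi_{\bar j}}r+\beta_{i\bar j}\Phi_k+\beta_{k\bar j}\Phi_i .
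$$
At the center of normal coordinates for $\omega_0=dd^c\rho$ we have $\rho_{ik\bar j}=0$, hence
\begin{align*}
\Phi_{ik\bar j\bar l}&=\frac{\rho_{ik\bar j\bar l}}r+\frac{\rho_{ik}\rho_{\bar j\bar l}}{r^2}+\beta_{i\bar j}\beta_{k\bar l}+\beta_{k\bar j}\beta_{i\bar l}+Q,\\
\beta^{a\bar b}\Phi_{ik\bar b}\Phi_{a\bar j\bar l}&=|\partial\Phi|_\beta^2\,\frac{\rho_{ik}\rho_{\bar j\bar l}}{r^2}+Q,
\end{align*}
with the same term $Q=2\rho_{ik}\Phi_{\bar j}\Phi_{\bar l}/r+\Phi_k\Phi_{i\bar j\bar l}+\Phi_i\Phi_{k\bar j\bar l}$. By \eqref{eq:diag}, $1-|\partial\Phi|^2_\beta=r/(r+|\partial\rho|^2)$. Therefore
$$
R_{i\bar jk\bar l}=-\beta_{i\bar j}\beta_{k\bar l}-\beta_{k\bar j}\beta_{i\bar l}-\frac1r\Big(\rho_{ik\bar j\bar l}+\frac{\rho_{ik}\rho_{\bar j\bar l}}{r+|\partial\rho|^2}\Big).
$$
The tensor in parentheses is built from the curvature of $\omega_0$ and the covariant Hessian of $\rho$, and is bounded with respect to $\omega_0$ near $\partial Y$. As $\omega_0\le Cr\beta$, it is $O(r^2)$ on $\beta$-unit vectors.
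\end{proof}

\subsection{The a priori estimate}

\begin{prop}\label{prop:lap}
Let $\omega$ be a K\"ahler form and $\Psi$ a psh function, both smooth on $\overline Y$. Assume that, for some $M>0$,
\begin{itemize}
\item[(a)] $\Psi\le M$, \ $\omega^n\le Me^{-\Psi}\omega_0^n$ \ and \ $\Ric(\omega)\le M\omega_0+dd^c\Psi$ \ on $Y$;
\item[(b)] $\omega\le M\omega_0$ on the complex tangent spaces $\ker\partial\rho$ of $\partial Y$.
\end{itemize}
Then $\tr_\beta\omega\le Cr\,e^{-\Psi-A\eta}$ on $Y\setminus D$, where $A$ and $C$ depend only on $M,Y,\rho,\eta$.
\end{prop}

\begin{proof}
Set $\tau=\tr_\beta\omega$ and $\tau'=\tr_\omega\beta$. We recall the Aubin-Yau computation \cite{Yau78,Siu87}. In normal coordinates for $\beta$ in which $\omega=\mathrm{diag}(\lambda_i)$ at the center,
$$
\Delta_\omega\tau=-\tr_\beta\Ric(\omega)+\sum_{i,k}R_{i\bar ik\bar k}\frac{\lambda_k}{\lambda_i}+\sum_{i,j,k}\frac{|\partial_k\omega_{i\bar j}|^2}{\lambda_i\lambda_j},
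$$
and the last sum is at least $|\partial\tau|^2_\omega/\tau$ by the Cauchy-Schwarz inequality. By Lemma \ref{lem:curv}, the middle sum is at least $-(1+Cr)\tau\tau'-n$. By (a) and since $dd^c\Psi\ge0$, we have $\tr_\beta\Ric(\omega)\le C+\tau\Delta_\omega\Psi$. Hence
$$
\Delta_\omega(\log\tau+\Psi)\ge-\frac C\tau-(1+Cr)\tau' .
$$
By \eqref{eq:beta}, $\Delta_\omega\Phi\ge(1-Cr)\tau'$. The leading terms cancel when we add these inequalities:
\begin{equation}\label{eq:cancel}
\Delta_\omega\Big(\log\frac\tau r+\Psi\Big)\ge-\frac C\tau-Cr\tau' .
\end{equation}

Set $\theta=\frac1{2n}$. Since $r^\theta=e^{-\theta\Phi}$ and $d\Phi\wedge d^c\Phi\le dd^c\Phi$, we have on $Y\setminus D$
$$
dd^c(\eta-r^\theta)\ge\omega_0+\theta(1-\theta)r^\theta dd^c\Phi\ge c\,r^\theta\beta .
$$
As $r\le Cr^\theta$, it follows from \eqref{eq:cancel} that for $A$ large the function
$$
H:=\log\frac\tau r+\Psi+A(\eta-r^\theta)\qquad\text{satisfies}\qquad\Delta_\omega H\ge r^\theta\tau'-\frac C\tau .
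$$
It remains to bound $H$ from above.

By \eqref{eq:diag}, $\tau/r$ extends continuously to $\partial Y$, where it equals the $\omega_0$-trace of $\omega$ restricted to $\ker\partial\rho$. So $e^H$ is continuous on $\overline Y$. It vanishes on $D$, and is at most $nMe^M$ on $\partial Y$ by (b). Suppose that its maximum is attained at a point of $Y\setminus D$. At this point $r^\theta\tau\tau'\le C$. The arithmetic-geometric mean inequality, \eqref{eq:beta} and (a) give
$$
\tau'\ge(\beta^n/\omega^n)^{1/n}\ge c\,r^{-1-1/n}e^{\Psi/n}.
$$
Thus $\tau/r\le Cr^{1/n-\theta}e^{-\Psi/n}\le Ce^{-\Psi/n}$ at this point, and $H\le C+(1-\frac1n)\Psi\le C$.
\end{proof}

\subsection{Proof of Theorem B}

We approximate $u$ by solutions of nondegenerate problems on $\overline Y$, using the following theorem (for $n=1$ it is linear elliptic theory).

\begin{thm}[{\cite[Theorem 1.1]{GL10}}]\label{thm:GL}
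Let $\chi$ be a K\"ahler form on a compact complex manifold $\overline Y$ with smooth nonempty boundary, and let $dV$ be a smooth positive volume form. Assume that $\underline u\in\mathcal C^\infty(\overline Y)$ satisfies $\chi+dd^c\underline u>0$ and $(\chi+dd^c\underline u)^n\ge dV$. Then there is $w\in\mathcal C^\infty(\overline Y)$ with $\chi+dd^cw>0$, $(\chi+dd^cw)^n=dV$, and $w=\underline u$ on $\partial Y$.
\end{thm}

\noindent{\it Step 1: approximation.}
Set $\Psi=\psi+\eta-G$, so that $e^{-\psi}\mu=e^{\eta-\Psi}\omega_0^n$. By \eqref{eq:G}, $\Psi$ is continuous and strictly psh on $Y\setminus D$, is bounded above, and tends to $-\infty$ along $D$. Richberg's theorem \cite{Ric68} says that a continuous strictly psh function on a manifold is a uniform limit of smooth psh functions. So there are smooth psh functions $\Psi_k'$ on $Y\setminus D$ with $\Psi\le\Psi_k'\le\Psi+1/k$.

Let $\widetilde\max$ be a regularized maximum, which lies between $\max$ and $\max+1$ and equals $\max$ when its arguments differ by at least $1$. Set
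$$
\Psi_k:=\widetilde\max\big(\Psi_k',\ \sup\Psi+3+k\rho\big).
$$
The second argument prevails near $\partial Y$ and near $D$. Hence $\Psi_k$ is smooth and psh on $\overline Y$. Moreover $\Psi\le\Psi_k\le C$, and $\Psi_k\to\Psi$ locally uniformly in $Y\setminus D$.

Choose $\delta_k\in(0,1)$ such that $\delta_ke^{-\Psi_k}<k^{-n}$ on $\overline Y$, and set $f_k=(e^\eta+\delta_k)e^{-\Psi_k}$. Then $f_k\omega_0^n\to e^{-\psi}\mu$ locally uniformly in $Y\setminus D$, and
\begin{equation}\label{eq:fk}
f_k\omega_0^n\le e^{-\psi}\mu+k^{-n}\omega_0^n .
\end{equation}
We have $f_k<k^{-n}$ near $D$, and $dd^c\rho>0$ off $D$. So for $\chi=k^{-1}\omega_0$ and $dV=f_k\omega_0^n$, the function $\underline u=\phi_0+A_k\rho$ is a subsolution when $A_k$ is large. Theorem \ref{thm:GL} provides $u_k\in\mathcal C^\infty(\overline Y)$ such that
$$
\omega_k:=k^{-1}\omega_0+dd^cu_k>0,\qquad\omega_k^n=f_k\omega_0^n,\qquad {u_k}_{|\partial Y}=\phi .
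$$
On $\Omega\setminus\{p\}$ we have $\omega_k=dd^cU_k$, with $U_k:=u_k+\eta/k$.

\medskip
\noindent{\it Step 2: barriers.}
Fix $B$ such that $B\rho-\phi_0$ is psh. We claim that, on $\Omega\setminus\{p\}$,
\begin{equation}\label{eq:C0}
u+2\eta/k\le U_k\le\phi_0-B\rho .
\end{equation}
The upper bound is the maximum principle for the psh function $U_k-\phi_0+B\rho$. The lower bound is the domination principle. Indeed $(dd^c(u+2\eta/k))^n\ge\omega_k^n$ by \eqref{eq:fk}, while $u+2\eta/k-U_k$ vanishes on $\partial\Omega$ and tends to $-\infty$ at $p$.

Fix a thin collar $V=\{-\e<\rho<0\}$. On $\overline V$ we have $f_k\le C$ and $U_k\ge-C$, uniformly in $k$. By the domination principle, $U_k\ge\phi_0+B'\rho$ in $V$, for some large $B'$ independent of $k$. Near $\partial\Omega$ we can thus write $U_k=\phi_0+\kappa\rho$, with $\kappa$ smooth and $\kappa\le B'$. On the complex tangent spaces of $\partial\Omega$ this gives
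$$
\omega_k=dd^c\phi_0+\kappa\,dd^c\rho\le C\omega_0 .
$$
This is hypothesis (b) of Proposition \ref{prop:lap}, with a constant independent of $k$.

\medskip
\noindent{\it Step 3: passing to the limit.}
Hypothesis (a) also holds uniformly for $(\omega_k,\Psi_k)$. Indeed $f_k\le Ce^{-\Psi_k}$, and since $\log(e^\eta+\delta_k)$ is psh,
$$
\Ric(\omega_k)=\Ric(\omega_0)-dd^c\log f_k\le\Ric(\omega_0)+dd^c\Psi_k .
$$
Proposition \ref{prop:lap} and $\Psi_k\ge\Psi$ now give $0\le\Delta_\beta U_k\le Cr\,e^{-\Psi-A\eta}$.

Together with \eqref{eq:C0}, this shows that a subsequence of $(U_k)$ converges locally uniformly in $\Omega\setminus\{p\}$. The limit $U$ is psh, has locally bounded Laplacian, and satisfies $(dd^cU)^n=e^{-\psi}\mu$ and $u\le U\le\phi_0-B\rho$. In particular $U$ is bounded and tends to $\phi$ at $\partial\Omega$. The domination principle on $\Omega\setminus\{p\}$ gives $U+\e\eta\le u$ for every $\e>0$. Hence $U=u$. \qed

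\section{K\"ahler-Einstein metrics}

We finally prove Theorem C. Fix $0<\gamma<\gamma'<\gamma_{crit}$. By Theorem A, Proposition \ref{prop:key}(ii) applies to $\gamma$, and both \eqref{MT} and $(MT_{\gamma'})$ hold.

\subsection{Existence of a maximizer}

Let $\f_j\in\T$ be such that $F_\gamma(\f_j)\to\sup_\T F_\gamma<+\infty$. Set $v_j=T\f_j$ and $w_j=Tv_j$. By Proposition \ref{prop:key}, both sequences are again maximizing, and $E(v_j)\ge-C$. Hence $(MT_{\gamma'})$ gives
$$
\int e^{-\gamma'v_j}d\mu\le C .
$$
The psh functions $v_j$ are bounded above by $\sup\phi$, and by this bound no subsequence tends to $-\infty$ locally uniformly. Since $\Omega\setminus\{p\}$ is connected, a subsequence converges almost everywhere to a psh function. Fix $1<q<\gamma'/\gamma$. By uniform integrability, the densities $e^{-\gamma v_j}/\int e^{-\gamma v_j}d\mu$ converge in $L^q(\mu)$ along this subsequence.

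By Lemma \ref{lem:stab}, $w_j$ then converges uniformly to some $w\in\T_1$. By \eqref{eq:concave}, $|E(w_j)-E(w)|\le\sup|w_j-w|$. Thus $F_\gamma(w)=\lim F_\gamma(w_j)=\sup_\T F_\gamma$.

If $\f$ is any maximizer, equality holds in Proposition \ref{prop:key}(i). So $T\f=\f$, that is, $\f$ solves \eqref{MA}.

\subsection{Higher regularity}

Apply Theorem B to $u=\f$ and $\psi=\gamma\f+\log\int e^{-\gamma\f}d\mu$. The Laplacian of $\f$ is locally bounded off $p$. The rest is the standard Evans-Krylov argument, in the form used in \cite{Wan12}.

In a small coordinate ball of $\Omega\setminus\{p\}$, $\f$ belongs to $W^{2,s}$ for all $s<\infty$. So $\det(\f_{i\bar j})=f$ almost everywhere, where $f$ is positive and Lipschitz, and the eigenvalues of $(\f_{i\bar j})$ stay in a compact subset of $(0,+\infty)$. For $\Lambda$ large we therefore have, almost everywhere,
$$
\inf\Big\{\tfrac1n\tr\big(N\cdot(\f_{i\bar j})\big)\ :\ N\text{ hermitian},\ \det N=1,\ \Lambda^{-1}\le N\le\Lambda\Big\}=f^{1/n}.
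$$
This equation is concave and uniformly elliptic. As $\f\in W^{2,s}$ with $s>2n$, it holds in the viscosity sense, by Bony's maximum principle. Viscosity solutions of such equations with H\"older right-hand side are locally $\mathcal C^{2,\e}$ for some $\e>0$ \cite[Theorems 6.6 and 8.1]{CC95}. Schauder estimates applied to \eqref{MA} then give $\f\in\mathcal C^\infty(\Omega\setminus\{p\})$, and $dd^c\f>0$ there because $f>0$. This proves Theorem C. \qed

\smallskip

Since $dd^c\log\mu=0$ off $p$, the K\"ahler form $\omega=dd^c\f$ satisfies $\Ric(\omega)=\gamma\omega$ on $\Omega\setminus\{p\}$.

\end{document}
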